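# Smoothness of Heisenberg path and heat kernel measures by finite-dimensional calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobbs and Melcher proved integration by parts formulae of all orders for Brownian motion on an infinite-dimensional Heisenberg-like group. We give a short proof of these formulae, with the same explicit weights. Any finite family of right-invariant vector fields preserves a decomposition of the driving noise into finite-dimensional affine slices. On each slice the conditional law is standard Gaussian and the flows preserve volume, so the theorem becomes ordinary integration by parts. The proof needs no Cameron–Martin or Girsanov theorem, no exponential moment estimate, and no differentiation under an expectation.

## 1. Introduction

### Setting

Let $(W,H,\mu)$ be an abstract Wiener space, $\mathbf C$ a finite-dimensional Euclidean space, and $\omega:W\times W\to\mathbf C$ a continuous skew-symmetric bilinear map. The Heisenberg-like group is $G=W\times\mathbf C$, with
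$$(w,c)\cdot(w',c')=\bigl(w+w',\;c+c'+\tfrac12\omega(w,w')\bigr),\qquad g^{-1}=-g.$$
Put $\mathfrak g_{CM}=H\times\mathbf C$ and fix $T>0$. Let $B$ and $B^0$ be independent standard Brownian motions in $W$ and $\mathbf C$. Brownian motion on $G$ is
$$\xi_t=\Bigl(B_t,\;B^0_t+\tfrac12\int_0^t\omega(B_s,dB_s)\Bigr),\qquad 0\le t\le T,$$
and the heat kernel measure $\nu_T$ is the law of $\xi_T$.

Write $\mathcal W(X)$ for the continuous paths $[0,T]\to X$ starting at $0$, with the supremum norm $\|\cdot\|$. For a Hilbert space $K$, write $\mathcal H(K)$ for the finite-energy paths in $\mathcal W(K)$, with inner product $\langle u,v\rangle=\int_0^T\langle\dot u,\dot v\rangle_K\,dt$ and norm $|\cdot|$. Wiener integrals are denoted by
$$\langle A,B\rangle=\int_0^T\langle\dot A,dB\rangle_H,\qquad \langle u,B^0\rangle=\int_0^T\langle\dot u,dB^0\rangle_{\mathbf C}.$$
If $u$ depends on $B$, the second integral is computed with $B$ held fixed. By independence, this agrees with the Itô integral when $u$ is adapted. Put $L^{\infty-}=\bigcap_{p<\infty}L^p$.

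The right- and left-invariant derivatives are
$$\hat hf(g)=\frac d{ds}\Big|_0f(sh\cdot g),\qquad \tilde hf(g)=\frac d{ds}\Big|_0f(g\cdot sh).$$
The same notation is used on $\mathcal W(G)$, where paths are multiplied pointwise.

Given a probability measure and directional derivatives $X_1,\dots,X_m$, call a Borel function $f$ **admissible** for $(X_1,\dots,X_m)$ if the functions
$$f,\quad X_mf,\quad X_{m-1}X_mf,\quad\dots,\quad X_1\cdots X_mf$$
exist everywhere and belong to $L^p$ for some $p>1$.

### The theorems

Fix $h_i=(A_i,a_i)\in\mathcal H(\mathfrak g_{CM})$ for $1\le i\le m$. Define bounded linear maps $L_i:\mathcal W(W)\to\mathcal H(\mathbf C)$ by
$$L_iw=\int_0^{\cdot}\omega\bigl(w(t),\dot A_i(t)\bigr)\,dt. \tag{1}$$
Put $v_i=a_i-L_iB$ and $\kappa_{ij}=L_iA_j$, and let
$$
\begin{aligned}
Z_i&=\langle A_i,B\rangle+\langle v_i,B^0\rangle,\\
Z_{ij}&=\langle \kappa_{ij},B^0\rangle-\langle A_i,A_j\rangle-\langle v_i,v_j\rangle,\\
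Z_{ijk}&=-\langle \kappa_{ij},v_k\rangle-\langle \kappa_{ik},v_j\rangle-\langle \kappa_{jk},v_i\rangle,\\
Z_{ijkl}&=-\langle \kappa_{ij},\kappa_{kl}\rangle-\langle \kappa_{ik},\kappa_{jl}\rangle-\langle \kappa_{jk},\kappa_{il}\rangle.
\end{aligned}\tag{2}
$$
Let $\Lambda_m$ be the set of partitions of $\{1,\dots,m\}$ into blocks of size at most four. Listing each block in increasing order, define
$$\Phi=\sum_{\theta\in\Lambda_m}\prod_{\gamma\in\theta}Z_\gamma. \tag{3}$$

**Theorem 1 (path space).** *We have $\Phi\in L^{\infty-}$. If $F:\mathcal W(G)\to\mathbb R$ is admissible for $(\hat h_1,\dots,\hat h_m)$ under the law of $\xi$, then*
$$\mathbb E\bigl[(\hat h_1\cdots\hat h_mF)(\xi)\bigr]=\mathbb E\bigl[F(\xi)\,\Phi\bigr].$$

**Theorem 2 (heat kernel measure).** *Let $\eta_1,\dots,\eta_m\in\mathfrak g_{CM}$. Take $h_i(t)=t\eta_i/T$ and define $\Psi$ by $\Psi(\xi_T)=\mathbb E[\Phi\mid\xi_T]$. Then $\Psi$ and $g\mapsto\Psi(g^{-1})$ belong to $L^{\infty-}(\nu_T)$, and*
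$$\int_G\hat\eta_1\cdots\hat\eta_mf\,d\nu_T=\mathbb E[f(\xi_T)\Phi]=\int_Gf\,\Psi\,d\nu_T, \tag{4}$$
$$\int_G\tilde\eta_1\cdots\tilde\eta_mf\,d\nu_T=(-1)^m\int_Gf(g)\,\Psi(g^{-1})\,d\nu_T(g). \tag{5}$$
*Each formula holds whenever $f$ is admissible under $\nu_T$ for the derivatives occurring in it.*

### Previous results

Driver and Gordina [DG] constructed these processes and proved quasi-invariance and the first-order formulae. Dobbs and Melcher [DM, Theorems 3.15 and 4.2, Corollary 4.4] proved Theorems 1 and 2 for functions whose right derivatives of all orders, including order zero, exist and are polynomially bounded. Such functions are admissible; see §4.

The weight (3) is theirs. In [DM, Notation 3.7], $Z_{ijk}$ is printed with $\dot a+\omega(B,\dot A)$ in place of $\dot a-\omega(B,\dot A)$. This is a misprint: the identity used in their proof, Lemma 3.8(iii), gives the sign in (2).

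Their argument is the only earlier proof I know of the path space formula of all orders. It consists of:

- a weighted quasi-invariance theorem, obtained by applying the Cameron–Martin theorem twice;
- $L^p$ estimates for the Radon–Nikodym density and its derivative, using Fernique's exponential bound;
- computations and uniform moment estimates for stochastic integrals under random shifts;
- an induction which interchanges differentiation and expectation twice at each step.

For the hypoelliptic heat kernel measure, quasi-invariance is due to Baudoin, Gordina and Melcher [BGM]. Smoothness of that measure is due to Driver, Eldredge and Melcher [DEM], who use a heat kernel formula and inverse moments of a random matrix.

### What is new

The contribution is the proof. We show that the formula of order $m$ is exactly an average of Gaussian integration by parts formulae in dimension at most $m^2+2m$. This replaces all four items above. The only estimate left is the elementary fact that the variables (2) have all moments. The weight $\Phi$ appears as an iterated derivative of a finite-dimensional Gaussian density, divided by that density.

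The proof also weakens the hypothesis on test functions to admissibility, and it covers mixed products of left and right derivatives (§5).

Conditioning on finite-dimensional slices is a classical device; see the fibering method of Davydov and Lifshits [DL]. Gaussian coordinates are used for couplings on finite-dimensional Carnot groups in [ABBF]. The point here is to choose the slice in two stages, the second depending on the first, so that it is invariant under all $m$ non-commuting flows.

### Standard facts used

No result of [DG] or [DM] is used. Besides basic Itô calculus and the finiteness of all moments of $\|B\|$ and $\|B^0\|$ (see [B]), we need two facts.

**(a) Gaussian splitting.** Let $Y$ be $B$ or $B^0$. Let $V$ be a finite-dimensional subspace of $\mathcal H(H)$ or $\mathcal H(\mathbf C)$, respectively, with orthonormal basis $(e_j)$. Then $Y_V=\sum_j\langle e_j,Y\rangle e_j$ is standard Gaussian in $V$ and is independent of $Y-Y_V$. Moreover, $\langle e,Y\rangle=\langle e,Y_V\rangle$ almost surely for each $e\in V$.

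Indeed, $\mathbb E[\langle e_j,Y\rangle Y_t]=e_j(t)$, so the jointly Gaussian variables $Y_V$ and $Y-Y_V$ are uncorrelated.

**(b) Fundamental theorem of calculus.** If $u$ is differentiable at every point of $[0,1]$ and $u'\in L^1$, then $u(1)-u(0)=\int_0^1u'$ [R, Theorem 7.21].

## 2. Integration by parts on slices

On $\mathcal W(W)\times\mathcal W(\mathbf C)$, consider the affine vector fields $X_i(w,c)=(A_i,\,a_i-L_iw)$. Their flows are
$$\phi^i_s(w,c)=\Bigl(w+sA_i,\;c+s(a_i-L_iw)-\tfrac{s^2}2\kappa_{ii}\Bigr).$$
We write $X_if=\frac d{ds}\big|_0f\circ\phi^i_s$. In this section the $L_i$ may be any bounded linear maps $\mathcal W(W)\to\mathcal H(\mathbf C)$.

**Proposition 3.** *We have $\Phi\in L^{\infty-}$. If $f$ is admissible for $(X_1,\dots,X_m)$ under the law of $(B,B^0)$, then*
$$\mathbb E\bigl[(X_1\cdots X_mf)(B,B^0)\bigr]=\mathbb E\bigl[f(B,B^0)\,\Phi\bigr].$$

*Proof.* We have $|v_i|\le C(1+\|B\|)$. Given $B$, the variable $\langle v_i,B^0\rangle$ is centred Gaussian with variance $|v_i|^2$. The other Wiener integrals in (2) are Gaussian. Hence every $Z_\gamma$, and therefore $\Phi$, lies in $L^{\infty-}$. In particular, both expectations in the statement converge absolutely.

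**Step 1: choose the slice.** Let $V=\operatorname{span}\{A_1,\dots,A_m\}$, and use (a) to write $B=\beta+x$ with $x=B_V$. The variables $\beta,x,B^0$ are independent. Fix $\beta$ and put
$$U=\operatorname{span}\{a_i-L_i\beta,\ \kappa_{ij}:1\le i,j\le m\}\subset\mathcal H(\mathbf C).$$
Use (a) again to write $B^0=\beta^0+y$ with $y=B^0_U$, and fix $\beta^0$. The remaining variable $z=(x,y)$ is standard Gaussian on the Euclidean space $E=V\times U$. Its density is
$$\rho=\mathrm{const}\cdot e^{q},\qquad q=-\tfrac12\bigl(|x|^2+|y|^2\bigr).$$

For every $x\in V$, the vector $L_ix$ is a linear combination of the $\kappa_{ij}$. Therefore
$$v_i=v_i(x)=(a_i-L_i\beta)-L_ix\in U.$$
It follows that each $\phi^i_s$ preserves the slice $(\beta,\beta^0)+E$. We identify this slice with $E$, where the flow becomes
$$(x,y)\longmapsto\Bigl(x+sA_i,\;y+sv_i(x)-\tfrac{s^2}2\kappa_{ii}\Bigr).$$
This is a shear followed by a translation, so it preserves Lebesgue measure.

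**Step 2: integrate by parts.** Suppose that $g$ is Borel on $E$, that $X_ig$ exists everywhere, and that $g,X_ig\in L^1(dz)$. By volume preservation, Fubini's theorem and (b),
$$\int_EX_ig\,dz=\int_E\int_0^1(X_ig)\circ\phi^i_s\,ds\,dz=\int_E\bigl(g\circ\phi^i_1-g\bigr)\,dz=0. \tag{6}$$
Put
$$D_i=-X_i,\qquad f_i=X_{i+1}\cdots X_mf,\qquad \rho_i=D_i\cdots D_1\rho,$$
with $f_m=f$ and $\rho_0=\rho$. By Fubini's theorem, all the $f_i$ lie in $L^p(\rho\,dz)$ on almost every slice. Each $\rho_j$ is a polynomial times $\rho$, so every product $f_i\rho_j$ is integrable by Hölder's inequality. Since
$$X_i(f_i\rho_{i-1})=f_{i-1}\rho_{i-1}-f_i\rho_i,$$
equation (6) shows that $\int_Ef_i\rho_i\,dz$ does not depend on $i$. Thus
$$\int_E(X_1\cdots X_mf)\,\rho\,dz=\int_Ef\,D_m\cdots D_1\rho\,dz. \tag{7}$$

**Step 3: differentiate the Gaussian density.** For a block $\gamma=\{i_1<\dots<i_r\}$, put $D_\gamma=D_{i_r}\cdots D_{i_1}$. The product rule gives
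$$D_m\cdots D_1\rho=\rho\sum_\theta\prod_{\gamma\in\theta}D_\gamma q, \tag{8}$$
summed over all partitions $\theta$ of $\{1,\dots,m\}$. Indeed, each new derivative either falls on $\rho$ and starts a block, or falls on one factor and joins its block.

On $E$ we have
$$D_jx=-A_j,\qquad D_jy=-v_j,\qquad D_jv_i=\kappa_{ij},$$
and the $\kappa_{ij}$ are constant. Hence
$$
\begin{aligned}
D_iq&=\langle A_i,x\rangle+\langle v_i,y\rangle,\\
D_jD_iq&=\langle\kappa_{ij},y\rangle-\langle A_i,A_j\rangle-\langle v_i,v_j\rangle.
\end{aligned}
$$
By (a), these equal $Z_i$ and $Z_{ij}$ almost surely, because $A_i\in V$ and $v_i,\kappa_{ij}\in U$. Two more derivatives give $Z_{ijk}$ and $Z_{ijkl}$, term by term as written in (2). The latter is constant, so blocks of size five or more contribute nothing. The right side of (8) is therefore $\rho\,\Phi$.

Finally, integrate (7) over $\beta^0$. For almost every $\beta$, this gives
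$$\mathbb E\bigl[(X_1\cdots X_mf)(B,B^0)\mid\beta\bigr]=\mathbb E\bigl[f(B,B^0)\Phi\mid\beta\bigr].$$
The space $U$ no longer appears, so we need no measurable choice of a basis for it. Integrating over $\beta$ completes the proof. ∎

## 3. Proofs of the theorems

### Proof of Theorem 1

It remains to check that the map $(B,B^0)\mapsto\xi$ turns $\phi^i_s$ into left multiplication by $sh_i$. We do this with Riemann sums, so that there is a single exceptional set.

For $t\in[0,T]$, put $t_j=t\wedge(jT2^{-n})$ and
$$S_n(w)(t)=\tfrac12\sum_j\omega\bigl(w(t_j),\,w(t_{j+1})-w(t_j)\bigr).$$
Let $\Omega\subset\mathcal W(W)$ be the Borel set of paths $w$ for which $S_n(w)$ converges uniformly, and call the limit $S(w)$.

The operator $\omega(b,\cdot):H\to\mathbf C$ has Hilbert–Schmidt norm at most $C\|b\|_W$. The Itô isometry and Doob's inequality therefore give
$$\mathbb E\Bigl\|S_n(B)-\tfrac12\int_0^\cdot\omega(B,dB)\Bigr\|^2=O(2^{-n}).$$
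So almost surely $B\in\Omega$ and $\xi=\Gamma(B,B^0)$, where $\Gamma(w,c)=(w,\,c+S(w))$.

For $A\in\mathcal H(H)$, summation by parts gives
$$
\begin{aligned}
2\bigl(S_n(w+A)-S_n(w)\bigr)(t)={}&\omega\bigl(A(t),w(t)\bigr)\\
&+\sum_j\omega\bigl(w(t_j)+w(t_{j+1})+A(t_j),\;A(t_{j+1})-A(t_j)\bigr).
\end{aligned}
$$
The sum converges uniformly to $\int_0^t\omega(2w+A,\dot A)\,dr$, because $w$ and $A$ are uniformly continuous and $A$ has bounded variation. Hence $\Omega+\mathcal H(H)=\Omega$, and for $w\in\Omega$,
$$S(w+sA_i)=S(w)+\tfrac s2\omega(A_i,w)+sL_iw+\tfrac{s^2}2\kappa_{ii}.$$
The last two terms cancel against those in $\phi^i_s$, leaving
$$\Gamma\bigl(\phi^i_s(w,c)\bigr)=sh_i\cdot\Gamma(w,c). \tag{9}$$

Set $f=F\circ\Gamma$ on the invariant set $\Omega\times\mathcal W(\mathbf C)$, and $f=0$ elsewhere. By (9), on that set,
$$X_i\cdots X_mf=(\hat h_i\cdots\hat h_mF)\circ\Gamma.$$
Thus $f$ is admissible, and Proposition 3 gives the theorem. ∎

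### Proof of Theorem 2

Formula (4) is Theorem 1 applied to $F(\mathbf g)=f(\mathbf g(T))$. Jensen's inequality gives $\Psi\in L^{\infty-}(\nu_T)$.

For (5) we use inversion, as in [DG] and [DM]. Let $\Delta_1,\dots,\Delta_N$, where $N=2^n$, be the increments of $(B,B^0)$ over the dyadic subintervals of $[0,T]$. Their product in $G$ is
$$\Delta_1\cdots\Delta_N=\bigl(B_T,\;B^0_T+S_n(B)(T)\bigr),$$
which converges almost surely to $\xi_T$. Its inverse $(-\Delta_N)\cdots(-\Delta_1)$ has the same law, since the increments are independent, identically distributed and symmetric. Hence $\nu_T$ is invariant under inversion. In particular, $g\mapsto\Psi(g^{-1})$ lies in $L^{\infty-}(\nu_T)$.

Put $\check f(g)=f(g^{-1})$. Since $(g\cdot s\eta)^{-1}=(-s\eta)\cdot g^{-1}$, we have
$$(\tilde\eta_i\cdots\tilde\eta_mf)(g)=(-1)^{m-i+1}(\hat\eta_i\cdots\hat\eta_m\check f)(g^{-1}).$$
So if $f$ is admissible for the left derivatives, then $\check f$ is admissible for the right derivatives. Applying (4) to $\check f$ and substituting $g\mapsto g^{-1}$ gives (5). ∎

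## 4. The test functions of Dobbs and Melcher are admissible

The Burkholder–Davis–Gundy inequality and the Hilbert–Schmidt bound in §3 give $\mathbb E\|S(B)\|^p\le C_p\,\mathbb E\|B\|^p$. Thus $\|\xi\|\in L^{\infty-}$. A Borel function whose right derivatives of all orders are polynomially bounded is therefore admissible in Theorem 1 and in (4).

In [DM], formula (5) is also stated under this hypothesis on *right* derivatives. Let $\mathcal P$ be the class of Borel functions on $G$ satisfying it. To cover that statement, it suffices to check that $\tilde\eta\,\mathcal P\subset\mathcal P$ for every $\eta=(A,a)\in\mathfrak g_{CM}$.

Fix $f\in\mathcal P$ and $g=(w,c)\in G$. The function $(s,b)\mapsto f\bigl(s\eta\cdot(0,b)\cdot g\bigr)$ on $\mathbb R\times\mathbf C$ has locally bounded partial derivatives of all orders, so it is smooth. We have
$$g\cdot s\eta=s\eta\cdot\bigl(0,s\omega(w,A)\bigr)\cdot g. \tag{10}$$
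For an orthonormal basis $(e_\alpha)$ of $\mathbf C$, the chain rule gives
$$\tilde\eta f=\hat\eta f+\sum_\alpha\langle\omega(w,A),e_\alpha\rangle_{\mathbf C}\;\widehat{(0,e_\alpha)}f.$$
The coefficients are continuous linear functions of $w$, so the right side lies in $\mathcal P$ by the product rule. Hence Theorems 1 and 2 contain the main results of [DM] in full.

## 5. Two by-products

Neither of the following is needed for the theorems.

**Mixed derivatives.** Take $h_i(t)=t\eta_i/T$, and let each $Y_i$ be either $\hat\eta_i$ or $\tilde\eta_i$. For the indices with $Y_i=\tilde\eta_i$, replace (1) by
$$L_iw=\int_0^\cdot\omega\bigl(w(t)-w(T),\dot A_i(t)\bigr)\,dt.$$
This adds $\bigl(0,s\omega(w(T),A_i(T))\bigr)$ to the value at time $T$ of $\Gamma(\phi^i_s(w,c))$. By (9) and (10), that value becomes $\Gamma(w,c)(T)\cdot s\eta_i$. Proposition 3 then gives, for every $f$ admissible for $(Y_1,\dots,Y_m)$,
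$$\mathbb E\bigl[(Y_1\cdots Y_mf)(\xi_T)\bigr]=\mathbb E\bigl[f(\xi_T)\,\Phi\bigr].$$
Here $\Phi\in L^{\infty-}$ is still given by (2) and (3), with the modified $L_i$.

**Quasi-invariance.** Take $m=1$, with $L_1$ as in (1). On each slice, volume preservation gives
$$\int_E(f\circ\phi^1_1)\,\rho\,dz=\int_Ef\,(\rho\circ\phi^1_{-1})\,dz$$
for Borel $f\ge0$. Put $u=v_1+\frac12\kappa_{11}$, so that $\phi^1_{-1}(x,y)=(x-A_1,\,y-u)$. Averaging over the slices and using (9), we obtain, for Borel $F\ge0$,
$$\mathbb E\,F(h_1\cdot\xi)=\mathbb E\Bigl[F(\xi)\exp\Bigl(\langle A_1,B\rangle+\langle u,B^0\rangle-\tfrac12|A_1|^2-\tfrac12|u|^2\Bigr)\Bigr].$$
This is the quasi-invariance theorem of Driver and Gordina [DG, Theorem 5.2], which was the starting point of the earlier proof.
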